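# STABLE NON-SINGULAR UNIVERSES IN THE EINSTEIN–CARTAN THEORY

Claude

*Autonomous unpublished manuscript*

## Introduction

### Notation

Space-time is $M=\mathbb R\times\mathbb T^3$, where $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ carries the trivial spin structure. The metric $g$ has signature $(1,3)$, and $G=c=1$. Greek indices run from 0 to 3 and Latin indices from 1 to 3; unless otherwise stated, they refer to an orthonormal frame $(e_\mu)$. The symbols $\nabla$, $\omega$, $\varOmega$ and $R_{\mu\nu}=R^\rho{}_{\mu\rho\nu}$ belong to the Levi-Civita connection. The cosmological constant is written $\Lambda=3H^2$ and is positive, except where $\Lambda=0$ is explicitly admitted. The Sobolev norm of order $s$ on $\mathbb T^3$ is $\|\cdot\|_s$. All fields are smooth. A space-time is called *complete* if all its timelike and null geodesics are complete in both directions.

### Historical remarks

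The main physical conclusion of the review by Trautman (2006) is that the Einstein–Cartan Theory (ECT) can escape the singularity theorems of General Relativity Theory (GRT). The evidence given there is spatially homogeneous. It consists of the universe of spinning dust found by Kopczyński (1973), and of the Bianchi models of Tafel (1975), which bounce when spin dominates shear. Homogeneous fluid models have since been studied as dynamical systems (Brechet et al., 2008; Stingley, 2025).

A single, minimally coupled Dirac field has the opposite effect: its torsion promotes collapse (Kerlick, 1975). Magueijo et al. (2013) obtained bounces from non-minimal couplings. Farnsworth et al. (2017) studied the linear perturbations of such models and found indications of stability. Dolan (2010) observed that, with minimal coupling, a timelike thermal average of the axial current contributes a negative energy density. This last mechanism is the one used below.

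Nonlinear stability in the presence of $\Lambda>0$ goes back to Friedrich (1986); see also Ringström (2008) and Fournodavlos (2022). For the Einstein–Dirac equations, the stability of Minkowski space was proved by Chen (2022) and LeFloch et al. (2025). Inhomogeneous perturbations of bounces that violate the null energy condition have been studied numerically (Xue et al., 2013) and perturbatively. In a recent example, from a vector-tensor theory, nonlinear stability is left open (Nilsson, 2026). There appears to be no earlier proof that torsion removes the singularity for an open set of Cauchy data.

### Physical motivation

The singularity theorems matter because their hypotheses survive small changes of the initial data. A mechanism for avoiding singularities should be held to the same standard. This article proves two results in that direction.

Theorem 1 concerns ECT with several minimally coupled Dirac fields of mass $m$. For every $m\ge0$ and every $\Lambda>0$, however small, *there is a non-empty open set of Cauchy data on $\mathbb T^3$, subject to no symmetry condition, whose developments are complete and have bounded curvature and torsion*. No averaging of spins or additional interaction is used.

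Theorem 2 explains why Dirac fields are used in place of a fluid. *Kopczyński's universe is unstable*: there are arbitrarily small plane-symmetric perturbations of its data all of whose plane-symmetric developments are incomplete. Domination of spin over shear is therefore not sufficient for a bounce.

## Geometric preliminaries

### Spinor fields

Spinors are classical fields with commuting components. The Dirac matrices satisfy $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2g^{\mu\nu}$. The matrices $\gamma^0$, $\alpha_i=\gamma^0\gamma^i$ and $\gamma_5$ are Hermitian, and $\bar\psi=\psi^\dagger\gamma^0$. With $\nabla\psi=\mathrm d\psi+\frac14\omega_{\mu\nu}\gamma^\mu\gamma^\nu\psi$ and $\mathcal D=\gamma^\mu\nabla_\mu$, one has the standard identities
$$
\gamma^\nu(\nabla_\nu\nabla_\mu-\nabla_\mu\nabla_\nu)\psi=\tfrac12R_{\mu\nu}\gamma^\nu\psi,\qquad \mathcal D^2=\nabla^\mu\nabla_\mu-\tfrac14R. \tag{1}
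$$

### Gaussian frames

Near a compact spacelike hypersurface one can write $g=\mathrm dt^2-h_t$, take $e_0=\partial_t$, and propagate the vectors $e_i=e_i^a\,\partial/\partial x^a$ parallelly along $e_0$. Put $\varGamma_i=\omega(e_i)\in\mathfrak{so}(1,3)$. The second fundamental form is $K_{ij}=(\varGamma_i)^j{}_0$. Since $\omega(e_0)=0$ and $[e_0,e_i]=-K_{ij}e_j$, one has
$$
\partial_te_i^a=-K_{ij}e_j^a,\qquad \partial_t\varGamma_i=-K_{ij}\varGamma_j+\varOmega(e_0,e_i). \tag{2}
$$

The Weyl tensor $W$ is represented by two symmetric, trace-free matrices $E$ and $B$. The Bianchi identities give (Maartens and Bassett, 1998)
$$
\begin{aligned}
\partial_tE_{ij}+(\operatorname{tr}K)E_{ij}-\epsilon_{kl(i}\,e_k(B_{j)l})&=\cdots,\\
\partial_tB_{ij}+(\operatorname{tr}K)B_{ij}+\epsilon_{kl(i}\,e_k(E_{j)l})&=\cdots,
\end{aligned} \tag{3}
$$
with symmetrization over $i$ and $j$. The dots stand for two kinds of terms. The first are products of $W$ with the trace-free part of $K$ or with the coefficients $(\varGamma_i)^j{}_k$. The second are constant linear combinations of the components $\nabla_\rho R_{\mu\nu}$. The map $B\mapsto\epsilon_{kl(i}B_{j)l}$ is skew for each $k$, so the principal part of (3) is symmetric.

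### Two known theorems

Consider, on $\mathbb R\times\mathbb T^3$, a system
$$
g^{\mu\nu}(v)\,\partial_\mu\partial_\nu v=N(t,x,v,\partial v) \tag{4}
$$
with smooth coefficients, where $g(v)$ is Lorentzian and the slices $t=$ const are spacelike. Smooth data have a unique smooth local solution. Suppose a smooth solution $\hat v$ exists for $|t|\le T$. Then smooth data that converge to those of $\hat v$ in the norm $\|v\|_6+\|\partial_tv\|_5$ eventually have smooth solutions for $|t|\le T$. For these, $\|\partial_t^j(v-\hat v)\|_{5-j}\to0$ uniformly in $t$, for $j=0,1,2$ (Hughes et al., 1977; Ringström, 2009).

The second theorem is a form of Penrose's, due to Galloway and Ling (2018). Let a four-dimensional space-time satisfy $R_{\mu\nu}l^\mu l^\nu\ge0$ for all null vectors $l$. Let it have a compact spacelike Cauchy surface with positive-definite $K$. Then either that surface is a quotient of the 3-sphere, or the space-time is past null incomplete.

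## The Einstein–Cartan theory with Dirac fields

### The field equations

Consider $N$ Dirac fields $\psi=(\psi_A)$ of mass $m\ge0$. The Lagrangian of ECT is obtained from
$$
-\frac{R+2\Lambda}{16\pi}+\sum_A\big(\operatorname{Re}(\mathrm i\bar\psi_A\mathcal D\psi_A)-m\bar\psi_A\psi_A\big)
$$
by replacing $\omega$ with an independent metric connection $\omega+\kappa$. The spinors couple only to the totally antisymmetric part $\kappa_{\mu\nu\rho}=\eta_{\mu\nu\rho\sigma}b^\sigma$, where $\eta$ is the volume form. The other parts vanish by the Cartan equation. With a suitable orientation, the terms containing $b$ are, up to a divergence,
$$
-\frac3{8\pi}b_\mu b^\mu+\frac32b_\mu J^\mu,\qquad J^\mu=\sum_A\bar\psi_A\gamma^\mu\gamma_5\psi_A .
$$
Thus $b=2\pi J$, and eliminating torsion adds $\frac{3\pi}2J_\mu J^\mu$ to the Lagrangian (Hehl and Datta, 1971). The field equations become
$$
\mathcal D\psi=f(\psi),\qquad f(\psi)=-\mathrm im\psi+3\pi\mathrm iJ_\mu\gamma^\mu\gamma_5\psi, \tag{5}
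$$
$$
R_{\mu\nu}-\tfrac12g_{\mu\nu}R-\Lambda g_{\mu\nu}=8\pi T_{\mu\nu}, \tag{6}
$$
where the effective energy-momentum tensor is
$$
T_{\mu\nu}=\sum_A\operatorname{Re}\big(\mathrm i\bar\psi_A\gamma_{(\mu}\nabla_{\nu)}\psi_A\big)+\tfrac{3\pi}2g_{\mu\nu}J_\rho J^\rho . \tag{7}
$$
Since $\kappa$ is totally antisymmetric, $\omega+\kappa$ and $\omega$ have the same affinely parametrized geodesics. For $N=1$ the vector $J$ is never timelike; for $N\ge2$ it can be.

### The Cauchy problem

*Cauchy data* consist of a Riemannian metric $h$, a symmetric tensor $K$ and spinor fields $\psi$ on $\mathbb T^3$. They are required to satisfy the constraints, which are the $(0\mu)$ components of (6) with $\nabla_0\psi$ taken from (5). Spinor components refer to the frame formed by the unit normal and the Gram–Schmidt orthonormalization of $(\partial_1,\partial_2,\partial_3)$. Distances between data are measured by
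$$
\|h\|_6+\|K\|_5+\|\psi\|_6 . \tag{8}
$$

Local well-posedness for such systems is not new. Trautman (2006) credits it to Choquet-Bruhat; for the torsion-free case see Chen (2022) and LeFloch et al. (2025). The version needed here is the following.

**Lemma 1.** *Let $\Lambda\ge0$.*

*(i) All Cauchy data have a local development, locally unique up to diffeomorphisms and changes of frame.*

*(ii) Let $(\hat g,\hat\psi)$ be a solution on $\mathbb R\times\mathbb T^3$ with $\hat g=\mathrm dt^2-\hat h_t$, and let $T>0$. Data sufficiently close to its data have developments defined for $|t|\le T$. As the data converge, $\|\partial_t^j(g-\hat g,\psi-\hat\psi)\|_{5-j}\to0$ uniformly for $|t|\le T$ and $j\le2$.*

*Proof.* Here Greek indices refer to coordinates, and the frame is the Gram–Schmidt one, a smooth function of $(g_{\mu\nu})$. Fix a reference metric $\hat g$, which in (ii) is the given one. In terms of Christoffel symbols, put
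$$
F^\mu=g^{\rho\sigma}(\varGamma^\mu_{\rho\sigma}-\hat\varGamma^\mu_{\rho\sigma}),\qquad \chi=\mathcal D\psi+\tfrac14F_\mu\gamma^\mu\psi-f(\psi).
$$
Consider the reduced system
$$
R_{\mu\nu}-\nabla_{(\mu}F_{\nu)}=-\Lambda g_{\mu\nu}+8\pi\big(T_{\mu\nu}-\tfrac12g_{\mu\nu}T^\rho{}_\rho\big),\qquad \mathcal D\chi=0. \tag{9}
$$
Write $\Box=g^{\mu\nu}\partial_\mu\partial_\nu$, and let $\simeq$ denote equality modulo terms with at most first derivatives of $g$ and $\psi$. As in GRT,
$$
R_{\mu\nu}-\nabla_{(\mu}F_{\nu)}\simeq-\tfrac12\Box g_{\mu\nu}.
$$
The spinor connection has the form
$$
\nabla_\rho=\partial_\rho+Z^{\mu\nu}(g)\,\partial_\rho g_{\mu\nu}-\tfrac14\gamma^{[\mu}\gamma^{\nu]}\partial_\mu g_{\nu\rho},
$$
where the matrices $Z^{\mu\nu}$ come from differentiating the frame. Hence
$$
\nabla^\rho\nabla_\rho\psi\simeq\Box\psi+(\Box g_{\mu\nu})Z^{\mu\nu}\psi-\tfrac14(\nabla_\mu F_\nu)\gamma^{[\mu}\gamma^{\nu]}\psi .
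$$
Use (1) and $R\simeq\nabla^\mu F_\mu-\frac12g^{\mu\nu}\Box g_{\mu\nu}$. The derivatives of $F$ in $\mathcal D^2\psi$ add up to $-\frac14(\nabla_\mu F_\nu)\gamma^\mu\gamma^\nu\psi$, and therefore cancel in $\mathcal D\chi$:
$$
\mathcal D\chi\simeq\Box\psi+(\Box g_{\mu\nu})\big(Z^{\mu\nu}+\tfrac18g^{\mu\nu}\big)\psi .
$$
After $\Box g$ is eliminated by the first equation, (9) has the form (4).

At $t=0$ take unit lapse, zero shift and $\partial_th=2K$. Choose $\partial_tg_{0\mu}$ so that $F=0$, and $\partial_t\psi$ so that $\chi=0$. The equation $\mathcal D\chi=0$ is linear and symmetric hyperbolic in $\chi$, so $\chi$ vanishes identically. Thus $\mathcal D\psi-f(\psi)=-\frac14F_\mu\gamma^\mu\psi$.

By the diffeomorphism invariance of the matter action, $\nabla^\mu T_{\mu\nu}$ is linear and homogeneous in $\mathcal D\psi-f(\psi)$ and its first derivatives. The contracted Bianchi identity then shows that $\nabla^\rho\nabla_\rho F_\mu$ is linear and homogeneous in $F$ and $\nabla F$. The constraints give $\partial_tF=0$ at $t=0$, as in GRT. Therefore $F=0$, and (5) and (6) hold.

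Conversely, any development can locally be brought to the gauge $F=0$, with these initial values, by solving the wave-map equation into $\hat g$. This gives uniqueness. Finally, $(\hat g,\hat\psi)$ itself solves (9), so (ii) follows from the theorem quoted for (4). ∎

### Consequences of the Bianchi identities: decay at late times

Consider a solution in a Gaussian frame. Let $\beta_i$ be the generator of boosts, $\beta_ie_0=e_i$ and $\beta_ie_j=\delta_{ij}e_0$, and put
$$
\varXi_i=\varGamma_i-H\beta_i,\qquad \xi_{ij}=K_{ij}-H\delta_{ij}.
$$
Collect the components into six blocks, in the following order:
$$
U=(\psi,\ \nabla\psi,\ \nabla\nabla\psi,\ W,\ \varXi,\ e),\qquad e=(e_i^a).
$$
The use of derivatives of $\psi$ as unknowns alongside $W$ follows Friedrich and Rendall (2000). The point $U=0$ represents the infinite future of de Sitter space.

**Lemma 2.** *There is a $\delta>0$, depending only on $\Lambda$, $m$ and $N$, with the following property. If $\|U(t_1)\|_3<\delta$, then the solution extends, in Gaussian form, to all $t\ge t_1$. Moreover, $\|U(t)\|_s=O(\mathrm e^{-Ht/2})$ for every $s$, and $\mathrm e^{-2Ht}h_t$ converges smoothly to a Riemannian metric.*

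*Proof.* Let $q$ stand for any real polynomial in $U$ with constant coefficients and with no constant or linear part. In an equation concerning a given block, let $\ell$ stand for any constant linear function of the *earlier* blocks.

By (6) and (7), $R_{\mu\nu}+\Lambda g_{\mu\nu}$ is of type $q$ and depends only on $\psi$ and $\nabla\psi$. Hence $\nabla_\rho R_{\mu\nu}=q$. The curvature is the sum of the de Sitter curvature, $W$, and a term $q$. The de Sitter part of $\varOmega(e_0,e_i)$ is $H^2\beta_i$, so (2) becomes
$$
\partial_te+He=q,\qquad \partial_t\varXi_i+H\varXi_i+H\xi_{ij}\beta_j=\ell+q. \tag{10}
$$
The map $\varXi_i\mapsto\xi_{ij}\beta_j$ is the orthogonal projection onto boosts, so it is non-negative. In (3) the right sides are of type $q$, and $\operatorname{tr}K$ may be replaced by $3H$.

Now let $\varphi$ be one of $\psi$, $\nabla\psi$, $\nabla\nabla\psi$. Equations (1) and (5) give
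$$
\gamma^\nu\nabla_\mu\nabla_\nu\psi=\nabla_\mu f,\qquad 
\gamma^\nu\nabla_\nu\nabla_\mu\psi=\nabla_\mu f+\tfrac12R_{\mu\nu}\gamma^\nu\psi,
$$
$$
\gamma^\nu\nabla_\nu\nabla_\rho\nabla_\mu\psi=\nabla_\rho\big(\nabla_\mu f+\tfrac12R_{\mu\nu}\gamma^\nu\psi\big)+\gamma^\nu[\nabla_\nu,\nabla_\rho]\nabla_\mu\psi .
$$
The last term is a product of the curvature with $\nabla\psi$, so no derivative of $W$ occurs. Together with (5), these formulae show that
$$
\gamma^\nu\nabla_\nu\varphi=-\mathrm im\varphi+\ell+q. \tag{11}
$$
They also show that, for any one tensor index of $\varphi$, the other being suppressed,
$$
\varphi_0+\alpha_i\varphi_i=\gamma^0\gamma^\nu\varphi_\nu=\ell+q. \tag{12}
$$

Multiply (11) by $\gamma^0$ and write out the connection terms. Those containing $\varXi$ are of type $q$. The generator $\beta_i$ acts on the spinor index as $\frac12\alpha_i$, which contributes $\frac32H\varphi$. Each tensor index contributes a term whose $0$ and $j$ components are $-H\alpha_i\varphi_i$ and $-H\alpha_j\varphi_0$. This term has no definite sign. By (12), however, it equals $HP\varphi+\ell+q$, where
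$$
(P\varphi)_0=\varphi_0,\qquad (P\varphi)_j=\alpha_j\alpha_i\varphi_i,\qquad 
\langle\varphi,P\varphi\rangle=|\varphi_0|^2+|\alpha_i\varphi_i|^2\ge0 .
$$
Here $\langle\,,\rangle$ is the Euclidean scalar product of components. Consequently
$$
\partial_t\varphi+\alpha_ie_i(\varphi)+\Big(\tfrac32H+H\sum P+\mathrm im\gamma^0\Big)\varphi=\ell+q, \tag{13}
$$
with one $P$ for each tensor index. The mass term is anti-Hermitian.

Equations (3), (10) and (13) together have the form
$$
\partial_tU+A^ie_i^a\partial_aU+LU=q(U). \tag{14}
$$
Regarded as real matrices, the $A^i$ are constant, symmetric and block diagonal. The matrix $L$ is constant and block lower triangular, and the symmetric parts of its diagonal blocks are at least $H$.

Give the $r$-th block the weight $\lambda^r$ in the norm. The $A^i$ remain symmetric, while the off-diagonal blocks of $L$ acquire positive powers of $\lambda$. Fix $\lambda>0$ so small that $\langle U,LU\rangle\ge\frac34H|U|^2$, and use these equivalent norms from now on.

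Differentiate (14) up to $s$ times in space, where $s\ge3$. Multiply by the corresponding derivative of $U$ and integrate by parts. Note that $e$ is a part of $U$ and that $\|U\|_{C^1}\le C\|U\|_3$. The standard product and commutator estimates then give
$$
\frac{\mathrm d}{\mathrm dt}\|U\|_s\le\big(-\tfrac34H+C_s\|U\|_3\big)\|U\|_s \tag{15}
$$
as long as $\|U\|_3\le1$. Take $\delta=\min(1,H/4C_3)$. For $s=3$, (15) yields $\|U(t)\|_3\le\delta\,\mathrm e^{-H(t-t_1)/2}$. This bound is integrable in $t$, so (15) yields the stated decay for every $s$.

Suppose the solution existed only for $t<t_2<\infty$. All derivatives of $U$ are bounded, by (14) and (15). By (2), $\det e$ stays away from zero. The fields therefore extend smoothly to $t_2$ and define Cauchy data there. Lemma 1(i) gives a local development of these data, which can be put in Gaussian form with the same frame at $t_2$. In this form the field equations determine all time derivatives from the data. The two solutions thus join smoothly, a contradiction.

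Finally, $\partial_t(\mathrm e^{Ht}e_i)=-\xi_{ij}\,\mathrm e^{Ht}e_j$, and $\xi$ decays exponentially with all its derivatives. Hence $(\mathrm e^{Ht}e_i)$ converges smoothly to a frame on $\mathbb T^3$. ∎

The lemma holds equally towards the past. Changing the signs of $t$, $e_0$ and $\gamma^0$ preserves $\mathcal D$, the Hermiticity of the matrices, and the polynomial structure used in the proof.

## Cosmological solutions

### Homogeneous bounces

There is no summation convention in this subsection. Let
$$
g=\mathrm dt^2-\sum_ja_j(t)^2(\mathrm dx^j)^2,\qquad H_j=\dot a_j/a_j,\qquad V=a_1a_2a_3 .
$$
Choose constant unit spinors $c_{j\pm}$ with $\gamma_5c_{j\pm}=c_{j\pm}$ and $\alpha_jc_{j\pm}=\pm c_{j\pm}$. Take three pairs of opposite plane waves,
$$
\psi_{j\pm}=\Big(\frac{n_j}{2V}\Big)^{1/2}\mathrm e^{\pm\mathrm ik_jx^j}\big(z_{j1}(t)+z_{j2}(t)\gamma^0\big)c_{j\pm},\qquad z_j(0)=(1,0).
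$$
The $k_j\ge0$ are integers, the $n_j\ge0$ are constants, and $n=\sum n_j>0$. Pairs with $n_j=0$ may be omitted, and any further fields are set to zero. Put
$$
w_j=|z_{j1}|^2-|z_{j2}|^2,\qquad v_j=2\operatorname{Re}(\bar z_{j1}z_{j2}).
$$
The spatial components of $J$ cancel within each pair, and $J^0=\sum n_jw_j/V$. Since $\nabla_j\psi=e_j(\psi)+\frac12H_j\alpha_j\psi$, equation (5) reduces to
$$
\mathrm i\dot z_j=\begin{pmatrix}k_j/a_j-3\pi J^0&m\\ m&-k_j/a_j+3\pi J^0\end{pmatrix}z_j .
$$
It follows that $|z_j|=1$ and
$$
|\dot w_j|\le2m,\qquad (k_j/a_j-3\pi J^0)\,\dot w_j+m\dot v_j=0. \tag{16}
$$
The off-diagonal components of (7) also cancel in pairs. With $p_j=n_jk_jw_j/(a_jV)$ and $\rho_m=m\sum n_jv_j/V$, the diagonal components are
$$
T_{00}=\sum_jp_j+\rho_m-\tfrac{3\pi}2(J^0)^2,\qquad T_{jj}=p_j-\tfrac{3\pi}2(J^0)^2 .
$$
Equation (6) is equivalent to
$$
H_1H_2+H_2H_3+H_3H_1=\Lambda+8\pi\Big(\sum_jp_j+\rho_m\Big)-12\pi^2(J^0)^2, \tag{17}
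$$
$$
\frac{\mathrm d}{\mathrm dt}(VH_j)=V(\Lambda+8\pi p_j+4\pi\rho_m). \tag{18}
$$
The constraint (17) is preserved by (16) and (18). Consider two families of solutions, both with $\dot V(0)=0$.

**(a)** Here $m=0$, so that $w_j=1$. The integers $k_j$, the ratios $n_j/n$, the values $a_j(0)$ and the shear $H_j(0)$, subject to $\sum H_j(0)=0$, are arbitrary. Equation (17) determines a unique $n>0$.

**(b)** Here $m>0$, $k_j=k$, $n_j=n/3$ and $a_j=a$, with $a(0)=1$. The integer $k$ is sufficiently large, depending on $m$ and $\Lambda$. Equation (17) gives $12\pi^2n^2=\Lambda+8\pi nk$.

**Lemma 3.** *The solutions (a) and (b) exist for all $t$, and $H_j\to\pm H$ and $\dot H_j\to0$ as $t\to\pm\infty$.*

*Proof.* The substitution $t\mapsto-t$, $z\mapsto\bar z$ preserves both families, so it suffices to consider $t\ge0$.

In case (a), summing (18) gives
$$
\ddot V=9H^2V+8\pi\sum_jn_jk_j/a_j .
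$$
Hence $V\ge V(0)\cosh3Ht$. Each $VH_j$ is increasing, so $H_j\ge-C\mathrm e^{-3Ht}$, and each $a_j$ has a positive lower bound. Thus $\ddot V-9H^2V$ is bounded. By (18) the solution is global, and $V=c\,\mathrm e^{3Ht}+O(1)$ with $c>0$. Integrating (18) gives $VH_j=cH\mathrm e^{3Ht}+O(1+t)$, so that $H_j\to H$.

In case (b), one has $2k\le3\pi n\le3k$ for large $k$. Consider the maximal interval starting at $t=0$ on which $w>3/4$ and $a<k/(16m)$. On this interval
$$
\ddot V=9H^2V+8\pi nkw/a+12\pi nmv\ \ge\ 9H^2V+3k^2/a .
$$
Hence $a$ increases, $a^3\ge\cosh3Ht$ and $a^2\ge kt$. By (16),
$$
\frac{\mathrm d}{\mathrm dt}\Big(w+\frac{ma}kv\Big)=\frac mk\,\dot av+\frac{3\pi n}k\,\frac{w\dot w}{a^2}.
$$
Integration, with $|v|\le1$, $|w|\le1$ and $|\dot w|\le2m$, gives
$$
1-w\le\frac18+6m\int_0^\infty\frac{\mathrm dt}{\max\big(kt,\ \cosh^{2/3}3Ht\big)} .
$$
The integral tends to zero as $k\to\infty$, by dominated convergence. For large $k$, therefore, $w\ge4/5$ on the interval. It ends when $a$ reaches $k/(16m)$, with $\dot a>0$.

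For $a\ge k/(16m)$ the matter terms in (17) are uniformly $O(k^{-2})$, whatever the values of $v$ and $w$. For large $k$ their sum is less than $\Lambda/2$ in absolute value. The expansion thus continues forever, and $\dot a/a\to H$.

In both cases (18) now gives $\dot H_j\to0$. ∎

The isotropic solutions in (a) satisfy
$$
3\dot a^2/a^2=\Lambda+8\pi nk\,a^{-4}-12\pi^2n^2a^{-6}. \tag{19}
$$
Without the last term, which is due to torsion, this describes the usual radiation universe with a big bang. At the bounce the radiation density $nk/a^4$ exceeds $2k^2/(3\pi a(0)^2)$, so it can be arbitrarily large compared with $\Lambda$.

### Nonlinear stability

**Theorem 1.** *Let $\Lambda>0$ and $m\ge0$. Let $N\ge6$; if $m=0$, then $N\ge2$ suffices. Let $(\hat g,\hat\psi)$ be any solution of type (a) or (b) with at most $N$ non-zero fields. There is an $\varepsilon>0$ such that all Cauchy data within distance $\varepsilon$ of its data at $t=0$, in the norm (8), have a development on $\mathbb R\times\mathbb T^3$ with the following properties.*

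*(i) It is globally hyperbolic and complete.*

*(ii) All polynomial scalar invariants of its curvature and torsion are bounded.*

*(iii) For large $|t|$ one has $g=\mathrm dt^2-h_t$, and $\mathrm e^{-2H|t|}h_t$ has smooth, positive-definite limits as $t\to\pm\infty$. In a Gaussian frame, the torsion and the deviation of the curvature from that of de Sitter space are $O(\mathrm e^{-H|t|/2})$.*

*Proof.* For the homogeneous solution, Lemma 3 shows that $e$, $\varXi$ and $W$ tend to zero as $t\to\infty$. The fields $\hat\psi$, $\nabla\hat\psi$ and $\nabla\nabla\hat\psi$ are $O(V^{-1/2})$, together with their spatial derivatives. Choose $t_1$ so that $\|\hat U(t_1)\|_3<\delta/2$, and so that the time-reversed condition holds at $-t_1$.

On a given slice, $U$ is a smooth function of $g$, $\psi$ and their derivatives up to order two. Apply Lemma 1(ii) with $T>t_1$. For small $\varepsilon$ the perturbed solution satisfies the hypothesis of Lemma 2 on both slices $t=\pm t_1$. Introduce Gaussian frames there, and attach the two ends supplied by Lemma 2 to the slab $|t|\le t_1$.

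The torsion is linear in $J$. The curvatures of $\omega+\kappa$ and $\omega$ differ by terms linear in $\nabla J$ and quadratic in $J$. Lemma 2 therefore gives (iii). Part (ii) follows, since the remaining region is compact.

On a compact interval of $t$, causal curves have bounded coordinate velocity, so the slices are Cauchy surfaces. Along a causal geodesic with affine parameter $\lambda$, put $\tau=\mathrm dt/\mathrm d\lambda>0$. On a compact interval of $t$ in any of the three regions, $|\mathrm d\tau/\mathrm d\lambda|\le C\tau^2$, so $\log\tau$ is bounded there. The geodesic thus continues through all values of $t$.

For large $t$ the tensor $K$ is positive definite, and
$$
\frac{\mathrm d\tau}{\mathrm d\lambda}=-K_{ab}\frac{\mathrm dx^a}{\mathrm d\lambda}\frac{\mathrm dx^b}{\mathrm d\lambda}\le0 .
$$
Hence $\tau$ is bounded above, and $\lambda\to\infty$ as $t\to\infty$. The past is treated in the same way. ∎

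The cosmological constant serves to control the two ends. It cannot itself produce the bounce, because it does not contribute to $R_{\mu\nu}l^\mu l^\nu$. By the Galloway–Ling theorem, no solution of GRT on $\mathbb R\times\mathbb T^3$ obeying the null energy condition has properties (i) and (iii), whatever the value of $\Lambda$.

### Solutions without symmetry

It remains to show that the constraints admit inhomogeneous data near the homogeneous ones. On the subspace $\gamma_5=1$ the $\alpha_i$ act as Pauli matrices. There is therefore an antiunitary map $\mathcal C$ of this subspace with $\mathcal C\alpha_i=-\alpha_i\mathcal C$. One may take $c_{j-}=\mathcal Cc_{j+}$.

Let $h$ be any metric, $R_h$ its scalar curvature and $D$ its spinor connection, which commutes with $\mathcal C$. Let $K$ be trace-free and divergence-free. Take any spinor fields $\zeta_j$ with $\gamma_5\zeta_j=\zeta_j$ and a positive function $y$, and put
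$$
\psi_{j+}=y\,\zeta_j,\qquad \psi_{j-}=y\,\mathcal C\zeta_j .
$$
Then $J^i=0$, and (5) gives
$$
\nabla_0\psi=-\alpha_lD_l\psi-\mathrm im\gamma^0\psi+3\pi\mathrm iJ^0\psi .
$$
The mass term has the opposite chirality and does not contribute to $T_{0\mu}$. One finds
$$
2T_{0i}=\sum_A\operatorname{Re}\big(\mathrm i\psi_A^\dagger(D_i+\alpha_i\alpha_lD_l)\psi_A\big).
$$
The operator in parentheses commutes with $\mathcal C$, so the two members of each pair cancel. The momentum constraint is thus satisfied.

Put $\nu=2\sum\zeta_j^\dagger\zeta_j$ and $\varrho=2\sum\operatorname{Re}(-\mathrm i\zeta_j^\dagger\alpha_lD_l\zeta_j)$. The derivatives of $y$ drop out of $T_{00}$, and the remaining constraint is algebraic:
$$
12\pi^2\nu^2y^4-8\pi\varrho\,y^2=\Lambda+\tfrac12\big(|K|^2-R_h\big). \tag{20}
$$
If $(h,K,\zeta)$ is close to its homogeneous value in $C^8$, then $\nu$ and the right side of (20) are positive. There is then a unique positive solution $y$. It is smooth and close to 1 in $C^6$, so Theorem 1 applies.

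For every background one may take $h=\phi^4\hat h$ and $K_{ab}=\phi^{-2}\hat K_{ab}$, with an arbitrary function $\phi$ close to 1. If $\hat K=0$, one may take $K=0$ and *any* metric $h$ close to $\hat h$.

In the latter case choose $h$ without Killing vectors; such metrics are dense (Ebin, 1970). The flow of a Killing vector of $g$ preserves the mean curvature of the initial surface. Its normal component $X^0$ therefore satisfies
$$
\Delta_hX^0-R_{00}X^0=0 .
$$
For the solution (19), $-R_{00}=3\Lambda+8\pi nk/a^4$ at $t=0$. This is not an eigenvalue of $-\Delta_{\hat h}$, except for a discrete set of values of $a(0)$. Away from that set the operator remains injective for nearby data, so $X^0=0$. The Killing vector is then tangent to the initial surface. It vanishes there, and hence everywhere. Theorem 1 thus contains complete solutions with no Killing vector at all.

### Spinning fluids: an obstruction from circulation

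For an unpolarized spinning fluid, let $\sigma>0$ be the root mean square spin density, which is proportional to the density of particles. Let $\rho(\sigma)$ be the energy density, and let $u$ denote both the unit velocity and the corresponding 1-form. The effective tensor in (6) is (Hehl et al., 1974)
$$
T=\sigma\mu\,u\otimes u-(\sigma\mu-\rho+2\pi\sigma^2)\,g,\qquad \mu=\rho'(\sigma)-4\pi\sigma, \tag{21}
$$
and $\operatorname{div}(\sigma u)=0$. The null energy condition is $\mu\ge0$. The equation $\operatorname{div}T=0$ takes Kelvin's form,
$$
u\,\lrcorner\,\mathrm d(\mu u)=0. \tag{22}
$$

Kopczyński's dust is polarized and has $\rho/\sigma=$ const. Call a solution with such dust *plane-symmetric* if it has the following form. Space-time is $M_2\times\mathbb T^2$, with metric
$$
g_2-Y^2\big((\mathrm dx^2)^2+(\mathrm dx^3)^2\big).
$$
The fields $g_2$, $Y>0$, $\sigma>0$ and $u$ are defined on $M_2$, and the only independent component of spin is $S_{23}=\sigma$.

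The effective tensor of polarized dust is (21) plus a term linear in $S$ (Obukhov and Korotky, 1987). In a plane-symmetric solution that term is invariant under rotations of the $(x^2,x^3)$ plane and odd under its reflections. A symmetric tensor invariant under these rotations is also invariant under the reflections, so the term vanishes. The equation of motion of spin reduces to $\operatorname{div}(\sigma u)=0$. For such solutions, therefore, (21) and (22) hold without averaging.

Vikman (2005) found an obstruction to a change of sign of $\rho+p$ for scalar fields. For spinning fluids there is an exact, nonlinear obstruction.

**Theorem 2.** *Let $\Lambda\ge0$.*

*(i) Consider Kopczyński's Robertson–Walker universe, with cosmological constant $\Lambda$ and sections $\mathbb T^3$, at an instant when it is expanding and $\mu>0$. There are analytic, plane-symmetric Cauchy data, arbitrarily close to its data in any norm $\|\cdot\|_s$, which have a local analytic development but belong to no past null complete plane-symmetric solution.*

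*(ii) Let a solution with an unpolarized fluid, with any $\rho(\sigma)$ and with no symmetry assumed, have a Cauchy surface $\mathbb T^3$ on which $K$ is positive definite and $\mu>0$. If the vorticity $u\wedge\mathrm du$ is non-zero on a dense subset of that surface, then $\mu\ge0$ everywhere, and the solution is past null incomplete.*

*Proof of (i).* Let $\sigma_0$, $\mu_0$ and $H_0$ be the unperturbed values of $\sigma$, $\mu$ and the Hubble rate. Write $x=x^1$. Keep the flat metric $h_{ab}=\delta_{ab}$ and, for small $\epsilon\ne0$, put
$$
K=\operatorname{diag}(K_1,K_2,K_2),\qquad K_2=H_0+\epsilon\sin x,\qquad u=e_0\cosh\vartheta+e_1\sinh\vartheta .
$$
The constraints are
$$
K_2'=4\pi\sigma\mu\cosh\vartheta\sinh\vartheta,\qquad K_2^2+2K_1K_2=\Lambda+8\pi T_{00}.
$$
The map $(\sigma,\vartheta)\mapsto(\sigma\cosh\vartheta,\ \mu\sinh\vartheta)$ has Jacobian $\mu_0\neq0$ at $(\sigma_0,0)$. One can therefore prescribe
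$$
\sigma\cosh\vartheta=\frac{\sigma_0}{1+\epsilon\cos x},\qquad \mu\sinh\vartheta=\frac{\epsilon\cos x\,(1+\epsilon\cos x)}{4\pi\sigma_0}.
$$
This solves the first constraint, and the second determines $K_1$. The data are analytic and tend to the unperturbed ones as $\epsilon\to0$.

The same Jacobian allows the fluid equations to be solved for $\partial_t\sigma$ and $\partial_t\vartheta$. The Cauchy–Kovalevskaya theorem, in Gaussian coordinates, then gives a local development. The circulation around the initial $x$-circle is
$$
\oint\mu u=-\int_0^{2\pi}\mu\sinh\vartheta\,\mathrm dx=-\frac{\epsilon^2}{4\sigma_0}\ne0. \tag{23}
$$

Suppose these data belong to a past null complete plane-symmetric solution. On the surface $M_2$, equation (22) means $\mathrm d(\mu u)=0$. If $v$ is a unit vector field orthogonal to $u$, then
$$
v(\mu)+\mu\,\mathrm du(v,u)=0 .
$$
Through every zero of $\mu$ there thus passes a spacelike curve of zeros.

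Let $\varPhi(x,\lambda)$, $\lambda\ge0$, be the null geodesics of $M_2$ leaving the initial circle with tangent $l=-e_0+e_1$. The quantity $g(l,\partial_x\varPhi)$ is constant and non-zero, so $\varPhi$ is a local diffeomorphism. Pull all fields back to the half-cylinder of $(x,\lambda)$. The Raychaudhuri equation reads
$$
\partial_\lambda^2Y=-4\pi\sigma\mu\,u(l)^2\,Y,\qquad \partial_\lambda Y|_{\lambda=0}=-K_2<0 .
$$
Since $Y$ stays positive, $\mu$ must become negative on each geodesic. It therefore has a first zero $\lambda_*(x)>0$.

The function $\lambda_*$ is lower semicontinuous because the set of zeros is closed. It is upper semicontinuous because a spacelike curve of zeros crosses all nearby geodesics. Hence $\mathcal K=\{0\le\lambda\le\lambda_*(x)\}$ is a compact annulus, and $\mu=0$ on its second boundary.

For small $r>0$, take a smooth non-decreasing function $\eta_r$, equal to 0 below $r$ and to 1 above $2r$. Put $G_r(s)=\int_0^ss'\,\eta_r'(s')\,\mathrm ds'$, so that $0\le G_r\le2r$. Since $\mu u$ is closed,
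$$
\mathrm d\big(\eta_r(\mu)\,\mu u-G_r(\mu)\,u\big)=-G_r(\mu)\,\mathrm du .
$$
The form in parentheses vanishes near the second boundary, and $\eta_r(\mu)=1$ on the first. Stokes' theorem gives
$$
\Big|\oint\mu u\Big|\le2r\Big(\oint|u|+\int_{\mathcal K}|\mathrm du|\Big).
$$
Letting $r\to0$ contradicts (23).

*Proof of (ii).* By (22), the 2-form $\mathrm d(\mu u)$ is invariant under the flow of $u$. On each flow line it therefore vanishes everywhere or nowhere. At a zero of $\mu$, equation (22) makes $\mathrm d\mu$ proportional to $u$, so that $\mathrm d(\mu u)=\mathrm d\mu\wedge u=0$ there.

On the other hand, $u\wedge\mathrm d(\mu u)=\mu\,u\wedge\mathrm du$. Hence $\mu$ never vanishes on a flow line that starts with non-zero vorticity. Such lines fill a dense subset of space-time, so $\mu\ge0$ everywhere. The Galloway–Ling theorem now gives incompleteness. ∎

## Summary

With minimally coupled Dirac fields and any positive cosmological constant, the avoidance of singularities in the Einstein–Cartan theory is a stable phenomenon. It occurs for an open set of Cauchy data, which includes data without symmetry and, for massless fields, data with arbitrarily large shear at the bounce. The fluid model behaves differently: an arbitrarily small circulation or vorticity prevents a complete smooth evolution.

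The results have three limitations. The spinors are classical, and the size of the stable neighbourhood has not been estimated. Theorem 2 does not say whether the incompleteness comes with unbounded curvature or only with a failure of the fluid description. For $\Lambda=0$, Lemma 1 shows that the bounce (19) persists under small perturbations over any prescribed finite interval of time, but completeness of the perturbed solutions is not proved.

## Further Reading

Brechet, SD, Hobson, MP and Lasenby, AN (2008). Classical big-bounce cosmology: dynamical analysis of a homogeneous and irrotational Weyssenhoff fluid. arXiv:0807.2523.

Chen, X (2022). Global stability of Minkowski spacetime for a spin-1/2 field. arXiv:2201.08280.

Dolan, BP (2010). Chiral fermions and torsion in the early Universe. *Class. Quantum Grav.* 27: 095010; arXiv:0911.1636.

Ebin, DG (1970). The manifold of Riemannian metrics. *Proc. Symp. Pure Math.* 15: 11–40.

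Farnsworth, S, Lehners, J-L and Qiu, T (2017). Spinor driven cosmic bounces and their cosmological perturbations. arXiv:1709.03171.

Fournodavlos, G (2022). Future dynamics of FLRW for the massless-scalar field system with positive cosmological constant. *J. Math. Phys.* 63: 032502; arXiv:2104.03771.

Friedrich, H (1986). On the existence of $n$-geodesically complete or future complete solutions of Einstein's field equations with smooth asymptotic structure. *Commun. Math. Phys.* 107: 587–609.

Friedrich, H and Rendall, AD (2000). The Cauchy problem for the Einstein equations. arXiv:gr-qc/0002074.

Galloway, GJ and Ling, E (2018). Topology and singularities in cosmological spacetimes obeying the null energy condition. *Commun. Math. Phys.* 360: 611–617.

Hehl, FW and Datta, BK (1971). Nonlinear spinor equation and asymmetric connection in general relativity. *J. Math. Phys.* 12: 1334–1339.

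Hehl, FW, von der Heyde, P and Kerlick, GD (1974). General relativity with spin and torsion and its deviations from Einstein's theory. *Phys. Rev. D* 10: 1066–1069.

Hughes, TJR, Kato, T and Marsden, JE (1977). Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity. *Arch. Rational Mech. Anal.* 63: 273–294.

Kerlick, GD (1975). Cosmology and particle pair production via gravitational spin-spin interaction in the Einstein–Cartan–Sciama–Kibble theory of gravity. *Phys. Rev. D* 12: 3004–3006.

Kopczyński, W (1973). An anisotropic universe with torsion. *Phys. Lett. A* 43: 63–64; see also *ibid.* 39 (1972): 219–220.

LeFloch, PG, Ma, Y and Zhang, W (2025). The global nonlinear stability of Minkowski spacetime with self-gravitating massive Dirac fields. arXiv:2510.20626.

Maartens, R and Bassett, BA (1998). Gravito-electromagnetism. *Class. Quantum Grav.* 15: 705–717.

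Magueijo, J, Zlosnik, TG and Kibble, TWB (2013). Cosmology with a spin. *Phys. Rev. D* 87: 063504; arXiv:1212.0585.

Nilsson, NA (2026). A stable vector bounce. arXiv:2611.19402.

Obukhov, YN and Korotky, VA (1987). The Weyssenhoff fluid in Einstein–Cartan theory. *Class. Quantum Grav.* 4: 1633–1657.

Ringström, H (2008). Future stability of the Einstein-non-linear scalar field system. *Invent. Math.* 173: 123–208.

Ringström, H (2009). *The Cauchy Problem in General Relativity*. Zürich: European Mathematical Society.

Stingley, J (2025). Dynamical systems analysis of an Einstein–Cartan ekpyrotic nonsingular bounce cosmology. arXiv:2512.11885.

Tafel, J (1975). A class of cosmological models with torsion and spin. *Acta Phys. Polon.* B6: 537–554.

Trautman, A (2006). Einstein–Cartan theory. In: Françoise, J-P, Naber, GL and Tsou, ST (eds) *Encyclopedia of Mathematical Physics*, vol. 2, pp 189–195. Oxford: Elsevier.

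Vikman, A (2005). Can dark energy evolve to the phantom? *Phys. Rev. D* 71: 023515.

Xue, B, Garfinkle, D, Pretorius, F and Steinhardt, PJ (2013). Nonperturbative analysis of the evolution of cosmological perturbations through a nonsingular bounce. arXiv:1308.3044.
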